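\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C_3}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\bT}{\overline T}
\newcommand{\bN}{\overline N}
\newcommand{\bD}{\overline D}
\newcommand{\Dcr}{D_{\mathrm{cris}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
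\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title[Selmer groups of Siegel eigenforms of even weight]{The central $3$-adic Selmer group of a Siegel eigenform of degree two, level one and even weight is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a cuspidal Hecke eigenform for $\Sp_4(\Z)$ of even weight which is not a Maass lift. We prove that the $3$-primary Bloch--Kato Selmer group at the center of its spinor $L$-function is zero, including the Tate--Shafarevich part for a suitable self-dual lattice. Nothing is assumed about the $L$-value, ordinarity or the image of Galois. The key point is that the $3$-adic representation of~$F$ becomes trivial modulo~$3$ over $\Q(\sqrt{-3})$, which forces its Hodge--Tate period of weight zero to be close to a constant.
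\end{abstract}

\maketitle

\section{Introduction}
Let $F\in S_k(\Sp_4(\Z))$ be a Hecke eigenform which is not a Maass lift. Its spinor $L$-function $L(F,s)$ has a functional equation under $s\mapsto 2k-2-s$ with sign $(-1)^k$, and its only critical point is the center $s=k-1$. Over a sufficiently large finite extension $E$ of~$\Q_3$ there is a semisimple four-dimensional Galois representation $V_F$ with
\[
L(V_F,s)=L(F,s+k-1).
\]
It is unramified outside~$3$ and has a perfect alternating pairing with values in~$E(1)$. It is crystalline at~$3$, its Frobenius eigenvalues have complex absolute value $3^{-1/2}$, and its Hodge--Tate weights are
\begin{equation}\label{eq:weights}
2-k,\quad 0,\quad 1,\quad k-1,
\end{equation}
where the cyclotomic character~$\chi$ has weight~$1$. For these facts see \cite{W,U,PSS} and \cite[Section~2.7]{BCGP}.

Write $\cO$, $\varpi$ and $\F$ for the ring of integers, a uniformizer and the residue field of~$E$. Let $\Pi$ be the Galois group of the maximal extension of~$\Q$ unramified outside $3$ and~$\infty$, and let $\Pi_K$ be the subgroup fixing $K=\Q(\lambda)$, where $\lambda=\sqrt{-3}$. For a $\Pi$-stable $\cO$-lattice $T$ in a representation~$V$, the Selmer group $H^1_f(\Q,V/T)$ consists of the classes in $H^1(\Pi,V/T)$ whose restriction at~$3$ comes from a crystalline class in $H^1(\Q_3,V)$. Its corank is $\dim H^1_f(\Q,V)$, and its quotient by the divisible part is the Tate--Shafarevich group of~$T$. Bloch and Kato \cite{BK} conjecture that
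\begin{equation}\label{eq:BK}
\dim H^1_f(\Q,V_F)=\operatorname{ord}_{s=k-1}L(F,s).
\end{equation}
We call $T$ \emph{small} if $\Pi_K$ acts trivially on $T/3T$. Our main result determines the left-hand side of~\eqref{eq:BK} for every eigenform of even weight.

\begin{thm}\label{thm:main}
Let $k$ be even, and let $F\in S_k(\Sp_4(\Z))$ be a Hecke eigenform which is not a Maass lift. Then
\[
H^1_f(\Q,V_F)=0 .
\]
More precisely, if $E$ is large enough then $V_F$ contains a small self-dual lattice, and for every such lattice~$T$ we have $H^1_f(\Q,V_F/T)=0$.
\end{thm}

The first case is Kurokawa's form of weight~$20$ \cite{Ku}, and in weight~$k$ the theorem covers about $k^3/8640$ forms.

Our starting point is the paper of Bachmann and van Ittersum \cite{BI}. They prove, by reducing Eisenstein series modulo~$2$, that products of two of them span the elliptic modular forms of level one. By Rankin's formula, this amounts to $L(f,k-1)\neq0$ for all cuspidal eigenforms $f$ of weight~$k$. In their argument, one congruence at one small prime thus does the work of the Euler product, for all eigenforms at once. It is natural to ask whether such a congruence can say anything at a central point, where the Euler product is of no help. On the Galois side, the special feature of $s=k-1$ is that $0$ is a Hodge--Tate weight. By~\eqref{eq:weights}, the point $s=k-1$ has the same feature in degree two, and there it is the center. We exploit this with the prime~$3$ in place of~$2$ (see Remark~\ref{rk:elliptic} for the comparison). Our result concerns only the algebraic side of~\eqref{eq:BK}: it shows that the Bloch--Kato conjecture implies $L(F,k-1)\neq0$ for all these~$F$, but we do not prove this nonvanishing.

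The earlier vanishing theorems for spinor Selmer groups start from a nonzero $L$-value. Loeffler and Zerbes \cite{LZ} use an Euler system, under hypotheses of ordinarity and large image, and Sweeting \cite{Sw} uses level raising in the lowest cohomological weight. Nonzero central values in level one are produced by moment computations such as \cite{Bl}, which give no information on an individual form. To our knowledge, no unconditional vanishing theorem covering all eigenforms of even weight was known at any prime.

\subsection*{A statement about lattices}
Modular forms enter only through the properties of $V_F$ listed above and the following congruence.

\begin{prop}\label{prop:small}
If $E$ is large enough, then $V_F$ contains a small self-dual lattice.
\end{prop}

For example, it follows that the eigenvalue of $T(p)$ on~$F$ is divisible by~$3$ whenever $p\equiv2\pmod3$. For Kurokawa's form the eigenvalue of $T(2)$ is $-840960$. The rest of the argument works in any dimension.

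\begin{thm}\label{thm:lattice}
Let $T$ be a small lattice of rank~$2n$ with a perfect alternating $\Pi$-equivariant pairing into~$\cO(1)$. Assume that $V=T\otimes E$ is crystalline at~$3$, with no Frobenius eigenvalue in~$3^{\Z}$. Let $b_1,\dots,b_n$ be its positive Hodge--Tate weights, and let $h$ be the number of~$i$ with $b_i=1$. Then $r=\dim_\F H^1_f(\Q,V/T)[\varpi]$ satisfies
\[
r\leq n-h,\qquad r\equiv b_1+\dots+b_n\pmod 2 .
\]
\end{thm}

For a small self-dual lattice in~$V_F$ we have $n=2$, $h=1$ and $b_1+b_2=k$. If $k$ is even this gives $r=0$, so Theorem~\ref{thm:main} is a consequence of Proposition~\ref{prop:small} and Theorem~\ref{thm:lattice}.

\subsection*{The idea of the proof}
Put $\bT=T/\varpi T$. The cup product makes $H^1(\Q_3,\bT)$ a quadratic space of dimension~$4n$, and it contains two Lagrangian subspaces: the image $\cG$ of the global classes, and the image $L(T)$ of the group $H^1_f(\Q_3,T)$ of classes which are crystalline after inverting~$3$. As in classical descent,
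\[
r=\dim\bigl(\cG\cap L(T)\bigr)-n .
\]
The space $\cG$ is explicit. The difficulty is $L(T)$, because the weights are arbitrarily large compared with~$3$ and $V$ need not be ordinary. We do not compute $L(T)$. Instead we find two pieces of information about it.

The first is a set of linear equations. Let $\C$ be the completed algebraic closure of~$\Q_3$. Each Hodge--Tate weight~$0$ gives a Galois equivariant map $w\colon T\to\C$, and such a map kills the crystalline classes. If $T$ is small, the values of~$w$ are almost Galois invariant, and the sharp form of the Ax--Sen--Tate theorem shows that they are close to constants. This lets us evaluate $w$ on global classes.

\begin{prop}\label{prop:zero}
Let $T$ be a small lattice, and let $w\colon T\to\C$ be a nonzero $\Z_3$-linear $G_{\Q_3}$-equivariant map. Then $H^1(\Pi,T)$ and $H^1(\Q_3,T)$ have the same image under~$w$ in $H^1(\Q_3,\C)$, and this image is nonzero.
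\end{prop}

The second is the family of Lagrangians to which $L(T)$ belongs. Call an $\cO$-lattice $T$ with an action of $G_{\Q_3}$ \emph{admissible} if it has a perfect alternating equivariant pairing into~$\cO(1)$, if $T\otimes E$ is crystalline with no Frobenius eigenvalue in~$3^\Z$, and if the absolute Galois group of $K_\lambda=\Q_3(\lambda)$ acts trivially on~$\bT$.

\begin{prop}\label{prop:parity}
Let $T$ and $T'$ be admissible with the same Hodge--Tate weights, and identify their reductions by an equivariant symplectic isomorphism. Then $L(T)$ and $L(T')$ are Lagrangian, and their intersection has even codimension in each of them.
\end{prop}

We apply this with a sum of characters as~$T'$. The method of comparing Selmer parities through such codimensions is due to Mazur and Rubin \cite{MR}. Results of the type of Proposition~\ref{prop:parity} were obtained by Nekov\'a\v r for certain potentially Barsotti--Tate representations \cite{N}, by Burungale, Kobayashi, Nakamura and Ota in rank two \cite{BKNO}, and by Garai, Jha and Shekhar under a Panchishkin condition \cite{GJS}. None of these covers~$V_F$, so we give a proof. It reduces the determinant of Perrin-Riou's regulator, studied in \cite{LLZ,LVZ}, modulo~$\varpi$.

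Propositions \ref{prop:small}, \ref{prop:zero} and~\ref{prop:parity} occupy Sections \ref{sec:small}, \ref{sec:zero} and~\ref{sec:parity}, which are independent of each other. They are combined in Section~\ref{sec:proof}.

\section{The Galois representation modulo 3}\label{sec:small}
Congruences valid in all weights can be obtained by trivializing the coefficient system on a cover whose cohomology is known. For elliptic modular forms, congruences of this kind are due to Hatada \cite{H}. In degree two we use Maschke's classical parametrization of genus two curves with level~$3$ structure, in the arithmetic form given in \cite{CCR}. Let $\cM_2\subset\cA_2$ be the moduli stacks of genus two curves and of principally polarized abelian surfaces. In this section, the cohomology of a variety or stack is taken over~$\overline\Q$.

\begin{lem}\label{lem:cover}
There is a complement $U$ of finitely many $K$-rational planes in $\mathbb A^3_K$, and a smooth curve of genus two over~$U$, with the following properties.
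\begin{enumerate}[\upshape(i)]
\item The $3$-torsion of its Jacobian is a constant group scheme over~$U$.
\item For every $\Q_3$-local system $\V$ on $\cM_2$, the map $H^*(\cM_2,\V)\to H^*(U,\V)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\subset\mathbb A^4$ be the base of the family of smooth curves
\[
y^2=x^5+ax^3+bx^2+cx+d .
\]
We use the following facts from \cite[Sections~3.1--3.3]{CCR}. The group $\Z/3\times\Sp_4(\F_3)$ is a reflection group in $\GL_4(K)$, with basic invariants $a,b,c,d\in K[z_1,\dots,z_4]$ of degrees $12,18,24,30$. These can be chosen so that $K(z_1,\dots,z_4)$ is generated over $K(a,b,c,d)$ by the $3$-torsion of the Jacobian of the above curve and a cube root of its discriminant.

This extension is ramified exactly along the irreducible discriminant hypersurface. The preimage $\widetilde U$ of~$Y$ is therefore the complement of the reflecting hyperplanes, it is finite \'etale over~$Y$, and the $3$-torsion is constant on it. Choose an equation $\ell$ of one of the hyperplanes, and let $U$ be the slice $\ell=1$ of~$\widetilde U$. Then (i) holds.

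The stack $\cM_2^w$ of curves with a marked Weierstrass point is the quotient of~$Y$ by $\mathbb G_m$ acting with weights $4,6,8,10$. Scaling the $z_i$ acts on~$Y$ with three times these weights. So the classifying map factors as
\[
U\cong[\widetilde U/\mathbb G_m]\longrightarrow[Y/\mathbb G_m]\longrightarrow\cM_2^w\longrightarrow\cM_2 ,
\]
where the outer arrows are finite \'etale covers and the middle one is a $\mu_3$-gerbe. Each of them is injective on cohomology in characteristic zero, which gives~(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
A lattice in a representation of $G_K$ is trivial modulo~$3$ if and only if it is preserved by all operators $(\sigma-1)/3$ with $\sigma\in G_K$. Such lattices are closed under scaling, sums and intersections. The class of representations containing one is closed under subquotients, direct sums, duals, Tate twists and extension of scalars. We show that $V_F$ belongs to this class.

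Let $\V$ be the $\Q_3$-local system on~$\cA_2$ of highest weight $(k-3,k-3)$. Up to a Tate twist, every irreducible summand of~$V_F$ is a subquotient of $H^3(\cA_2,\V)\otimes E$; see \cite{W} and \cite[Theorem~2.1]{P}. The complement of $\cM_2$ in~$\cA_2$ is the smooth divisor $Z=[(\cA_1\times\cA_1)/S_2]$, and we have the Gysin sequence
\[
H^1(Z,\V)(-1)\longrightarrow H^3(\cA_2,\V)\longrightarrow H^3(\cM_2,\V).
\]
The representation of $\Sp_4$ defining $\V$ is the space of harmonic polynomials of degree $k-3$ in five variables, so its restriction to $\SL_2\times\SL_2$ is $\bigoplus_{i\leq k-3}\Sym^i\boxtimes\Sym^i$. For each~$i$, one of the groups $H^0(\cA_1,\Sym^i)$ and $H^1(\cA_1,\Sym^i)$ is zero. The K\"unneth formula gives $H^1(Z,\V)=0$. Together with Lemma~\ref{lem:cover}(ii), this shows that $H^3(\cA_2,\V)$ embeds in $H^3(U,\V)$.

Realize $\V$ inside a tensor power of the first cohomology of the family of curves, and let $\mathbb L$ be its intersection with the integral tensor power. By Lemma~\ref{lem:cover}(i), the sheaf $\mathbb L/3$ is constant on~$U$, also over~$K$. Hence
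\[
H^3(U,\mathbb L)/3\;\hookrightarrow\;H^3(U,\mathbb L/3)\cong H^3(U,\F_3)^{\oplus\operatorname{rk}\V}
\]
as $G_K$-modules. By Brieskorn's theorem \cite{Br}, the ring $H^*(U,\F_3)$ is generated by the Kummer classes of the equations of the planes. These equations and the cube roots of unity are defined over~$K$, so $G_K$ acts trivially on it. The image of $H^3(U,\mathbb L)$ in $H^3(U,\V)$ is thus a lattice which is trivial modulo~$3$. It follows that $V_F$ contains such a lattice. Adding its complex conjugate, we obtain a small lattice $T_1\subset V_F$.

It remains to make it self-dual. By the theory of elementary divisors, after a ramified quadratic extension of~$E$ there is a symplectic basis $u_1,v_1,u_2,v_2$ of~$V_F$ with $T_1=\bigoplus_i\varpi^{a_i}(\cO u_i\oplus\cO v_i)$. The dual lattice $T_1^\vee$ is small and has the exponents $-a_i$. Hence
\[
\sum_{j\in\Z}\bigl(\varpi^{-j}T_1\cap\varpi^jT_1^\vee\bigr)=\bigoplus_i(\cO u_i\oplus\cO v_i)
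\]
is small and self-dual.
\end{proof}

\section{The period of weight zero}\label{sec:zero}
This section proves Proposition~\ref{prop:zero}. The field $K$ contains $\mu_3$, has class number one and has a single prime above~$3$. The Kummer sequence and the description of the Brauer group of $\cO_K[1/3]$ therefore give $H^2(\Pi_K,\F_3)=0$. By Nakayama's lemma, every small lattice~$T$ satisfies
\begin{equation}\label{eq:H2}
H^2(\Pi_K,T)=0,\qquad H^2(\Pi,T)=0 .
\end{equation}

Let $\xi^+=\frac13\log\chi$, which maps $G_{K_\lambda}$ onto~$\Z_3$. By Tate \cite[Section~3.3]{T}, its class is a basis of $H^1(K_\lambda,\C)$ over~$K_\lambda$ and of $H^1(\Q_3,\C)$ over~$\Q_3$. For a continuous cocycle~$c$ with values in~$\C$ on either group, define $\Phi(c)$ and $\|c\|$ by
\[
[c]=\Phi(c)\,[\xi^+],\qquad \|c\|=\sup_\sigma|c(\sigma)| .
\]
We need the exact norm of~$\Phi$, and the fact that a global class attains it.

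\begin{lem}\label{lem:norm}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Every continuous cocycle $c\colon G_{K_\lambda}\to\C$ satisfies $|\Phi(c)|\leq\|c\|/|\lambda|$.
\item There is a continuous homomorphism $\xi^-\colon\Pi_K\to\Z_3$ with $\Phi(\xi^-)=\pm1/\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), assume $c\neq0$ and write $c(\sigma)=a\,\xi^+(\sigma)+\sigma b-b$ with $a=\Phi(c)$ and $b\in\C$. Let $K_\infty=\Q_3(\mu_{3^\infty})$ and fix $\rho>1$. Choose $b_0$ in a finite Galois extension $K'$ of~$K_\infty$ with $|b-b_0|\leq\|c\|$. Then $|\sigma b_0-b_0|\leq\|c\|$ for $\sigma\in\Gal(K'/K_\infty)$. By \cite[Section~3.2, Proposition~9]{T}, there is an $\alpha\in K'$ with $\Tr_{K'/K_\infty}\alpha=1$ and $|\alpha|\leq\rho$. The element $b_1=\Tr_{K'/K_\infty}(\alpha b_0)$ satisfies $b_1-b_0=\sum_\sigma\sigma(\alpha)(\sigma b_0-b_0)$, so $|b-b_1|\leq\rho\|c\|$. Taking $\sigma$ with $\xi^+(\sigma)=1$, we find
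\[
x:=a+\sigma b_1-b_1\in K_\infty,\qquad |x|\leq\rho\|c\| .
\]
The normalized trace $R\colon K_\infty\to K_\lambda$ sends $x$ to~$a$. It preserves integrality, since the ring of integers of~$K_\infty$ is spanned by $3$-power roots of unity, each of which is fixed or killed by~$R$. If $|a\lambda|>\|c\|$, then $x/(a\lambda)$ is integral for $\rho$ close to~$1$, while its image $1/\lambda$ is not. This proves~(i).

For (ii), consider the Fermat cubic. It has complex multiplication by~$\cO_K$ and good reduction outside~$3$, and its nine flexes are defined over~$K$. So $\Pi_K$ acts on its $3$-adic Tate module by a character $\kappa$ with values in $1+3\,\Z_3[\lambda]$, and $\kappa\bar\kappa=\chi$. The homomorphism
\[
\xi^-=\frac{\log\kappa-\log\bar\kappa}{3\lambda}
\]
takes values in~$\Z_3$. By the Hodge--Tate decomposition \cite{T}, one of $\kappa$ and $\bar\kappa$ has the form $\sigma\mapsto\sigma\Omega/\Omega$ on~$G_{K_\lambda}$, with $\Omega\in\C^\times$. Its logarithm is the coboundary of $\log\Omega$, and the logarithm of the other character is then cohomologous to $\log\chi=3\xi^+$.
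\end{proof}

\begin{lem}\label{lem:ax}
Let $x\in\C^\times$ satisfy $|\sigma x-x|\leq|3x|$ for all $\sigma\in G_{K_\lambda}$. Then there is an $a\in K_\lambda$ with $|x-a|<|\lambda x|$.
\end{lem}
\begin{proof}
Le Borgne \cite[Th\'eor\`eme~1.7]{LB} proved the Ax--Sen--Tate theorem with the optimal constant: if $x\in\mathbb C_p$ is moved by at most~$\varepsilon$ under the absolute Galois group of a finite extension of~$\Q_p$, then this field contains an element within distance $\varepsilon|p|^{-1/(p-1)}$ of~$x$. This gives $a\in K_\lambda$ with $|x-a|\leq|\lambda x|$, and in particular $|a|=|x|$.

To make the inequality strict, put $y=(x-a)/(\lambda a)$. It is integral and satisfies $|\sigma y-y|\leq|\lambda|<1$. Its residue is therefore Galois invariant and equals that of some $y_0\in\Z$. Now replace $a$ by $a(1+\lambda y_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
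Let $B$ be the maximum of $|w|$ on~$T$, attained at $v\in T$. For $\sigma\in G_{K_\lambda}$ we have $\sigma v-v\in3T$, so Lemma~\ref{lem:ax} applies to~$w(v)$. Fix $a\in K_\lambda$ with $|w(v)-a|<|\lambda|B$. Note that $|a|=B$.

Let $\xi$ be one of $\xi^+$ and~$\xi^-$. As $\Pi_K$ acts trivially on $T/3T$, the map $\sigma\mapsto\xi(\sigma)v$ is a cocycle modulo~$3$. By~\eqref{eq:H2} it lifts to a cocycle $c\colon\Pi_K\to T$. On $G_{K_\lambda}$ we have
\[
\|w\circ c-a\,\xi\|\leq\max\bigl(|w(v)-a|,\,|3|B\bigr)<|\lambda|B ,
\]
and Lemma~\ref{lem:norm}(i) gives $|\Phi(w\circ c)-a\,\Phi(\xi)|<B$. Therefore $|\Phi(w\circ c)|$ equals $B$ for $\xi=\xi^+$, and it equals $B/|\lambda|$ for $\xi=\xi^-$.

Exactly one of these two numbers, say~$B_0$, lies in $|\Q_3^\times|$. Take the corresponding cocycle and corestrict it to~$\Pi$. Since there is only one prime of~$K$ above~$3$, this replaces $\Phi(w\circ c)$ by its trace to~$\Q_3$. The trace still has absolute value~$B_0$, because $|x+y\lambda|\in|\Q_3^\times|$ with $x,y\in\Q_3$ forces $|x+y\lambda|=|2x|$.

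On the other hand, let $c'\colon G_{\Q_3}\to T$ be any cocycle. Then $\Phi(w\circ c')$ lies in~$\Q_3$ and has absolute value at most $B/|\lambda|$ by Lemma~\ref{lem:norm}(i), hence at most~$B_0$. Both images are $\Z_3$-modules, so under~$\Phi$ both equal $\{x\in\Q_3:|x|\leq B_0\}$.
\end{proof}

Triviality modulo~$\lambda$ would not be enough. For example, the Tate module $T$ of the curve $x^3+y^3=9$ is unramified outside~$3$, and $\Pi_K$ acts trivially on $T/\lambda T$. Here $H^1(\Pi,T\otimes\Q_3)$ is spanned by the Kummer class of the point $(1,2)$, which every~$w$ sends to zero.

\begin{rk}\label{rk:elliptic}
Let $f$ be an elliptic cuspidal eigenform of level one and weight~$k$, and let $V$ be its $3$-adic representation, normalized by $L(V,s)=L(f,s+k-1)$. Its weights are $0$ and $k-1$. The argument of Section~\ref{sec:small}, with the Hesse pencil over the projective line minus four points in place of~$U$, shows that $V$ contains a small lattice. By~\eqref{eq:H2} and the Euler characteristic formula, $H^1(\Pi,V)$ is a line, and Proposition~\ref{prop:zero} gives $H^1_f(\Q,V)=0$. This is the algebraic counterpart of the statement $L(f,k-1)\neq0$ behind \cite{BI}. It is known from Kato's work \cite{Ka}, where it is deduced from the $L$-value.
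\end{rk}

\section{The crystalline classes modulo \texorpdfstring{$\varpi$}{pi}}\label{sec:parity}
We turn to Proposition~\ref{prop:parity}. Throughout this section $T$ is admissible of rank~$2n$, we put $V=T\otimes E$, and $H^i(-)$ means $H^i(\Q_3,-)$. A constant is called \emph{universal} if it depends only on the Hodge--Tate weights of~$V$.

The two eigenspaces of $\Gal(K_\lambda/\Q_3)$ on~$\bT$ are isotropic, so
\begin{equation}\label{eq:residual}
\bT\cong\bigl(\F\oplus\F(1)\bigr)^n
\end{equation}
as a symplectic module. The groups $H^i(\bT)$ have dimensions $n,4n,n$ for $i=0,1,2$. The condition on Frobenius gives $H^0(V)=H^2(V)=0$. It also implies that $H^1_f(V)$ is both the image of $\exp$ and the kernel of~$\exp^*$. This subspace is Lagrangian for the cup product, which is symmetric \cite[Section~3]{BK}.

Let $L$ be an isotropic direct summand of half rank in a free module with a perfect bilinear form. Choose a basis $a_i$ of~$L$ and vectors $a_i^*$ with $\langle a_i,a_j^*\rangle=\delta_{ij}$, and put
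\[
\delta(L)=a_1\wedge a_1^*\wedge a_2\wedge a_2^*\wedge\cdots .
\]
This generator of the determinant is independent of the choices. For a symmetric form over a field of characteristic not~$2$, any two Lagrangians differ by exchanging some pairs in a hyperbolic basis, so
\begin{equation}\label{eq:delta}
\delta(L')=(-1)^{\dim L/(L\cap L')}\,\delta(L).
\end{equation}
We must therefore show that $\delta(L(T))=\delta(L(T'))$.

Represent $R\Gamma(\Q_3,T)$ by a minimal complex $P^0\to P^1\to P^2$ of free $\cO$-modules, so that $P^i/\varpi=H^i(\bT)$, and consider its determinant
\[
\cD(T)=\det P^1\otimes(\det P^0\otimes\det P^2)^{-1}.
\]
We have $\cD(T)\otimes E=\det H^1(V)$. Using the duality between $H^0(\bT)$ and $H^2(\bT)$, we also have $\cD(T)\otimes\F=\det H^1(\bT)$.

\begin{lem}\label{lem:orientation}
The subspace $L(T)$ is Lagrangian. The element $\delta_T=\delta(H^1_f(V))$ generates $\cD(T)$, and its reduction is $\delta(L(T))$ up to a universal sign.
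\end{lem}
\begin{proof}
The cup product is represented by a map of complexes $P\otimes P\to\cO[-2]$. It gives pairings $P^1\times P^1\to\cO$ and $P^0\times P^2\to\cO$ with $\langle dx,y\rangle=\pm\langle x,dy\rangle$. They are perfect, as they are so modulo~$\varpi$. Let $\widetilde L\subset P^1$ consist of the cocycles whose class lies in $H^1_f(T)$. This is an isotropic direct summand of rank~$2n$, and its reduction is~$L(T)$. So $L(T)$ is Lagrangian, and the generator $\delta(\widetilde L)$ of $\det P^1$ reduces to $\delta(L(T))$.

We now compute $\delta(\widetilde L)$ over~$E$. Let $x_i$ be a basis of~$P^0$, and complete the $dx_i$ by cocycles $a_j$ to a basis of $\widetilde L\otimes E$. Let $y_i,a_j^*$ be dual vectors. By the adjunction formula, the $a_j^*$ are cocycles and the $\pm dy_i$ form the basis $x_i^*$ of~$P^2$ dual to the~$x_i$. Hence $\delta(\widetilde L)\otimes(\bigwedge x_i\otimes\bigwedge x_i^*)^{-1}$ corresponds to $\bigwedge_j(a_j\wedge a_j^*)=\delta_T$, up to a sign depending only on~$n$.
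\end{proof}

To compare $\delta_T$ with $\delta_{T'}$, we pass to the cyclotomic tower. Write $\Gamma=\Gal(\Q_3(\mu_{3^\infty})/\Q_3)=\Delta\times\Gamma_1$ with $\Delta$ of order~$2$. Let $\gamma\in\Gamma_1$ satisfy $\chi(\gamma)=4$, and put $X=\gamma-1$ and $\Lambda=\cO[\![X]\!]$. Let $\mathfrak m$ be the maximal ideal of~$\Lambda$, and let $\cH$ be the ring of power series in~$X$ over~$E$ converging on the open unit disc. Recall that $\cH^\times=\Lambda[1/3]^\times$.

Let $m$ be the least even integer for which all weights of $W=T(m)$ are positive. The Pfaffian of the pairing identifies $\det W$ with $\cO(d)$, where $d=n+2nm$. Let $e$ be the generator given by a fixed system of $3$-power roots of unity.

The $\Delta$-invariant part of the Iwasawa cohomology complex of~$W$ is perfect over~$\Lambda$, and its formation commutes with base change. Let $H$ be its first cohomology group and $\cD_\Lambda$ its determinant, normalized like~$\cD(T)$. The condition on Frobenius implies that $V$ has no invariants over $\Q_3(\mu_{3^\infty})$. Therefore $H$ is torsion-free of rank~$2n$ and the second cohomology group is finite. So $\cD_\Lambda$ agrees with $\bigwedge^{2n}H$ at every prime of height one. Specialization at~$\chi^m$ turns $\cD_\Lambda$ into~$\cD(T)$ and gives a surjection
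\[
H[1/3]\longrightarrow H^1(V),\qquad x\longmapsto x_0 .
\]

We recall what we need about the Wach module $N$ of~$W$. As usual, $\varphi$ and $\Gamma$ act on $1+\pi$ by raising it to the powers $3$ and~$\chi$, the operator $\psi$ is the standard left inverse of~$\varphi$, and $t=\log(1+\pi)$.
\begin{enumerate}[(a)]
\item The module $N$ is free of rank~$2n$ over $\cO[\![\pi]\!]$ and spans the $(\varphi,\Gamma)$-module of~$W$. The group $\Gamma$ acts trivially on $N/\pi N$, we have $N\subset\varphi^*N$, and $\det N$ is generated by $\pi^{-d}e$. Fontaine's isomorphism, which commutes with reduction modulo~$\varpi$, gives $H=(N^{\psi=1})^\Delta$. See \cite{Be2}, \cite[Appendix~A]{Be1} and \cite[Section~II.1]{CC}.
\item Put $M=((\varphi^*N)^{\psi=0})^\Delta$. Perrin-Riou's regulator is the composite
\[
\cL\colon H\xrightarrow{\;1-\varphi\;}M\xrightarrow{\;\;\iota\;\;}\cH\otimes\Dcr(W).
\]
Here $\iota$ writes an element of~$M$ as a power series in~$\pi$ with coefficients in $\Dcr(W)$ and takes its inverse Mellin transform. In particular, the value of $\iota(y)$ at $X=0$ is that of~$y$ at $\pi=0$. Up to $\cH^\times$, the determinants of $\iota$ and of~$\cL$ depend only on the Hodge--Tate weights \cite[Theorems~A and~D]{LLZ}.
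\item Identify $\Dcr(W)$ with $\Dcr(V)$, and let $\cE=(1-\varphi)(1-3^{-1}\varphi^{-1})^{-1}$ on the latter. There are universal nonzero constants $\kappa_1,\kappa_2$ such that for $x\in H[1/3]$
\[
\cL(x)(\chi^m)=\kappa_1\,\cE\exp^*(x_0),
\]
and, if $x_0\in H^1_f(V)$,
\[
x_0=\kappa_2\exp\bigl(\cE^{-1}\cL(x)'(\chi^m)\bigr),
\]
where the prime denotes $d/dX$. See \cite[Section~3.1]{LVZ}.
\end{enumerate}
The second formula in~(c) can be read off from \cite[Theorems~II.3 and~II.13]{Be1}. For large~$l$, Perrin-Riou's exponential $\Omega_l$ satisfies $\Omega_l\circ\cL=\prod_{i=0}^{l-1}(\log\gamma/\log4-i)$, and $\Omega_l(y)$ specializes at~$\chi^m$ to $\pm(l-m-1)!\,\exp(\cE^{-1}y(\chi^m))$. One applies this to $y=\cL(x)/(\gamma-4^m)$.

Next we make $M$ explicit. The module $(\varphi^*N)^{\psi=0}$ is the direct sum of $(1+\pi)\varphi(N)$ and $(1+\pi)^{-1}\varphi(N)$, and $\Delta$ exchanges the summands. So $x\mapsto\sum_{\tau\in\Delta}\tau\bigl((1+\pi)\varphi(x)\bigr)$ identifies $N$ with~$M$. Since $\gamma(1+\pi)=(1+\pi)\varphi(1+\pi)$, the action of~$X$ becomes
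\begin{equation}\label{eq:star}
X*x=(1+\pi)\,\gamma(x)-x .
\end{equation}
The same description applies to the $(\varphi,\Gamma)$-module of $W/\varpi=\bT$. This is $\bD=\F(\!(\pi)\!)\otimes\bT$, with $\varphi$ and~$\gamma$ acting only on the first factor. It contains $\bN=N/\varpi$ as a lattice. We do not know this lattice, but the next lemma shows that we need only its determinant.

\begin{lem}\label{lem:wach}
The action~\eqref{eq:star} makes $\bD$ an $\F(\!(X)\!)$-vector space, for which a basis of~$\bT$ is a basis. Let $x_1,\dots,x_{2n}$ be an $\cO[\![\pi]\!]$-basis of~$N$ with exterior product $\pi^{-d}e$. Then the $x_i$ form a $\Lambda$-basis of~$M$, and the exterior product of their reductions over $\F(\!(X)\!)$ lies in $X^{-d}(1+X\F[\![X]\!])\,\bar e$.
\end{lem}
\begin{proof}
Modulo~$3$ we have $\gamma(\pi)=\pi+\pi^3+\pi^4$. Thus $\gamma-1$ induces a map $\bN/\pi\bN\to\pi\bN/\pi^2\bN$. It commutes with~$\Delta$, whose generator acts by $1$ on the source and by $-1$ on the target, so it is zero. Consequently
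\[
X*x\equiv\pi x\pmod{\pi^{j+2}\bN}\qquad(x\in\pi^j\bN,\ j\in\Z).
\]
Hence $X$ maps $\pi^j\bN$ bijectively onto $\pi^{j+1}\bN$. So $\bD$ is an $\F(\!(X)\!)$-vector space, and every $\F[\![\pi]\!]$-basis of~$\bN$ is an $\F[\![X]\!]$-basis. As $M$ is $\varpi$-adically complete and torsion-free, the $x_i$ are a $\Lambda$-basis of~$M$. The same congruence holds in $\F(\!(\pi)\!)$ itself. It shows that a series with leading term $c\pi^j$ has the form $g(X)*1$ for a unique $g$, with leading term $cX^j$. This gives the first assertion.

A basis of~$\bN$ now has two determinants with respect to a fixed basis of~$\bT$, one in $\F(\!(\pi)\!)$ and one in $\F(\!(X)\!)$. We claim that their leading terms correspond under $\pi\mapsto X$. For a triangular basis of~$\bN$, both matrices are triangular, and the claim follows from the previous paragraph. A change of basis multiplies both leading terms by the determinant of the induced change of basis of $\bN/\pi\bN=\bN/(X*\bN)$. So the claim holds for all bases, in particular for the~$\bar x_i$.
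\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Fix a basis of~$M$ as in Lemma~\ref{lem:wach}, the basis $t^{-d}e$ of $\det\Dcr(W)$, and a generator $z$ of~$\cD_\Lambda$. With respect to these, let $\alpha$ be the determinant of $1-\varphi$ and $\beta$ that of~$\iota$, so that $\cL$ has determinant $\alpha\beta$. Define $z',\alpha',\beta'$ in the same way for~$T'$. As $\cD_\Lambda/\varpi$ depends only on~$\bT$, we may assume that $z$ and~$z'$ have the same reduction~$\bar z$. By~(b), both $\alpha/\alpha'$ and $\beta/\beta'$ lie in $\Lambda[1/3]^\times=\varpi^\Z\Lambda^\times$. We first show that they lie in $1+\mathfrak m$.

The basis vector $x_i$ is sent by~$\iota$ to a series with constant term $2\varphi(x_i(0))$. Since $\bigwedge x_i=(t/\pi)^d\,t^{-d}e$, we get $\beta(0)=2^{2n}3^{-d}=\beta'(0)$. Hence $\beta/\beta'\in1+\mathfrak m$.

The element $\alpha$ is integral at the prime $(\varpi)$, and its reduction satisfies
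\[
\bar\alpha\cdot\bar x_1\wedge\dots\wedge\bar x_{2n}=\Bigl(\bigwedge\nolimits^{2n}(1-\varphi)\Bigr)(\bar z)
\]
in the determinant of~$\bD$ over $\F(\!(X)\!)$. The right-hand side is the same for $T$ and~$T'$. It is nonzero, because the kernel of $1-\varphi$ on~$\bD$ is finite. By Lemma~\ref{lem:wach}, we have $\bar\alpha/\bar\alpha'\in1+X\F[\![X]\!]$. Hence $\alpha/\alpha'\in1+\mathfrak m$, and
\begin{equation}\label{eq:unit}
\frac{\alpha\beta}{\alpha'\beta'}\in1+\mathfrak m .
\end{equation}

It remains to evaluate at~$\chi^m$. Choose a basis $a_i$ of $H^1_f(V)$ and dual vectors $a_i^*$, and lift all of them to $H[1/3]$. By~(c), the regulator of the lift of~$a_i^*$ has the value $\kappa_1\cE\exp^*a_i^*$ at~$\chi^m$. The regulator of the lift of~$a_i$ vanishes there, and its derivative is $\kappa_2^{-1}\cE y_i$ for some $y_i$ with $\exp y_i=a_i$.

The maps $\exp$ and $\exp^*$ are adjoint, and the image of $\exp^*$ is the Lagrangian $\operatorname{Fil}^0\Dcr(V)$. So $\bigwedge_i(y_i\wedge\exp^*a_i^*)$ is, up to a universal sign, the generator of $\det\Dcr(V)$ given by the Pfaffian, which corresponds to $t^{-d}e$. Moreover $\det\cE=1$, since $\varphi$ and $3^{-1}\varphi^{-1}$ are adjoint on $\Dcr(V)$. The exterior product of the lifts specializes to~$\delta_T$. Thus, if $z_0\in\cD(T)$ is the specialization of~$z$, the expansion of $\alpha\beta$ at~$\chi^m$ begins with
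\[
\kappa_3\,\frac{z_0}{\delta_T}\,(\gamma-4^m)^n
\]
for a universal constant $\kappa_3\neq0$. By~\eqref{eq:unit}, the units $z_0/\delta_T$ and $z_0'/\delta_{T'}$ are congruent modulo~$\varpi$. Since $z_0$ and~$z_0'$ have the same reduction, so do $\delta_T$ and~$\delta_{T'}$. Lemma~\ref{lem:orientation} gives $\delta(L(T))=\delta(L(T'))$, and we conclude by~\eqref{eq:delta}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:proof}
Let $T$ be as in Theorem~\ref{thm:lattice}. Its restriction to $G_{\Q_3}$ is admissible, and \eqref{eq:residual} holds for the action of~$\Pi$. We begin with the descent formula announced in the introduction.

\begin{lem}\label{lem:descent}
Restriction maps $H^1(\Pi,\bT)$ isomorphically onto a Lagrangian $\cG\subset H^1(\Q_3,\bT)$, and $r=\dim(\cG\cap L(T))-n$.
\end{lem}
\begin{proof}
The space $H^1(\Pi,\F)$ is spanned by the cubic character of conductor~$9$, and $H^1(\Pi,\F(1))$ by the Kummer class of~$3$. Both remain nonzero over~$\Q_3$. They are orthogonal there, because $3$ is a norm from $\Q_3(\mu_9)$. With~\eqref{eq:residual}, this proves the first statement.

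Put $A=V/T$ and consider the exact sequence
\[
0\longrightarrow H^0(\Pi,A)/\varpi\longrightarrow H^1(\Pi,\bT)\longrightarrow H^1(\Pi,A)[\varpi]\longrightarrow0 .
\]
The group $H^0(\Pi,A)$ is finite, so the first term has dimension $\dim H^0(\Pi,\bT)=n$. Locally at~$3$, the subspace $L(T)$ maps onto the $\varpi$-torsion of the image of $H^1_f(\Q_3,V)$ in $H^1(\Q_3,A)$. It also contains the kernel of $H^1(\Q_3,\bT)\to H^1(\Q_3,A)$, which is the reduction of the torsion of $H^1(\Q_3,T)$. Therefore the preimage of $H^1_f(\Q,A)[\varpi]$ in the middle term is $\cG\cap L(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We first prove the inequality. Let $\cW$ be the space of $\Q_3$-linear $G_{\Q_3}$-equivariant maps $V\to\C$. Its dimension over~$E$ is the multiplicity of the weight~$0$, which equals~$h$ by self-duality. Consider the $\cO$-linear map
\[
\varepsilon\colon H^1(\Q_3,T)\longrightarrow\operatorname{Hom}_{\Q_3}(\cW,\Q_3),\qquad\varepsilon(c)(w)=\Phi(w\circ c),
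\]
and let $I$ be its image. By Proposition~\ref{prop:zero}, no nonzero $\Q_3$-linear form vanishes on~$I$, so $I$ is free of rank~$h$ over~$\cO$. By the same proposition, $I$ and its submodule $\varepsilon(H^1(\Pi,T))$ have the same image under every linear form. Hence they are equal. Finally, $\varepsilon$ vanishes on $H^1_f(\Q_3,T)$, since a crystalline extension is Hodge--Tate and so splits over~$\C$.

Both $\cG$ and $L(T)$ lie in the subspace $H^1(\Q_3,T)/\varpi$ of $H^1(\Q_3,\bT)$. For $\cG$ this follows from~\eqref{eq:H2}, which gives $H^1(\Pi,T)/\varpi=H^1(\Pi,\bT)$. The reduction of~$\varepsilon$ kills $L(T)$ and maps $\cG$ onto $I/\varpi I$. Thus $\dim(\cG\cap L(T))\leq2n-h$, and Lemma~\ref{lem:descent} gives $r\leq n-h$.

For the parity, let $\eta$ be the unramified character of $G_{\Q_3}$ sending Frobenius to~$4$, and put
\[
T'=\bigoplus_{i=1}^nT_{b_i},\qquad T_b=\cO(\eta\chi^b)\oplus\cO(\eta^{-1}\chi^{1-b}).
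\]
This lattice is admissible, with the same weights and the same reduction as~$T$. By Proposition~\ref{prop:parity} and~\eqref{eq:delta}, the dimensions of $\cG\cap L(T)$ and $\cG\cap L(T')$ have the same parity.

We compute the second dimension one summand $T_b$ at a time. The part of~$\cG$ in $H^1(\Q_3,\F)\oplus H^1(\Q_3,\F(1))$ is the sum of a line in the first plane and its annihilator in the second. The crystalline classes of $T_b\otimes E$ are those of its first summand. So the Lagrangian $L(T_b)$ is the sum of the reduction $J$ of $H^1(\Q_3,\cO(\eta\chi^b))$, which lies in one of the two planes, and the annihilator of~$J$ in the other.

If $b$ is even, then $J=H^1(\Q_3,\F)$ because $H^2(\Q_3,\F)=0$, and the intersection with~$\cG$ has dimension~$1$. If $b$ is odd, then $H^1(\Q_3,\cO(\eta\chi^b))$ is free of rank one because $H^0(\Q_3,\F(1))=0$. In this case $J$ is a line, and the intersection has dimension $2$ or~$0$ according as $J$ lies in~$\cG$ or not. By Lemma~\ref{lem:descent},
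\[
r\equiv\#\{i:b_i\text{ is even}\}-n\equiv b_1+\dots+b_n\pmod2 .\qedhere
\]
\end{proof}

\begin{rk}
The restriction to scalar weight is used in an essential way. For a vector-valued form of weight $\Sym^j\otimes\det^k$ with $j>0$, the positive Hodge--Tate weights at the center are $j/2+1$ and $j/2+k-1$. Then $h=0$, and even for a small lattice Theorem~\ref{thm:lattice} leaves both $r=0$ and $r=2$ open when $k$ is even. We do not know whether $r=2$ occurs for such forms. The argument also says nothing about the Selmer groups of~$F$ at primes other than~$3$.
\end{rk}

\subsection*{Use of AI tools}
This paper, including its proofs, was produced by an AI model.

\begin{thebibliography}{BCGP}
\bibitem[BI]{BI} H.~Bachmann and J.-W.~van Ittersum, \emph{An elementary proof that the space of modular forms is spanned by products of at most two Eisenstein series}, arXiv:2611.36045.
\bibitem[Be1]{Be1} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. (2003), 99--129.
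\bibitem[Be2]{Be2} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.
\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.
\bibitem[Bl]{Bl} V.~Blomer, \emph{Spectral summation formula for $\mathrm{GSp}(4)$ and moments of spinor $L$-functions}, J. Eur. Math. Soc. \textbf{21} (2019), 1751--1774.
\bibitem[BCGP]{BCGP} G.~Boxer, F.~Calegari, T.~Gee and V.~Pilloni, \emph{Abelian surfaces over totally real fields are potentially modular}, Publ. Math. IH\'ES \textbf{134} (2021), 153--501.
\bibitem[Br]{Br} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317}, Springer, 1973, 21--44.
\bibitem[BKNO]{BKNO} A.~Burungale, S.~Kobayashi, K.~Nakamura and K.~Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, arXiv:2508.17776.
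\bibitem[CCR]{CCR} F.~Calegari, S.~Chidambaram and D.~P.~Roberts, \emph{Abelian surfaces with fixed $3$-torsion}, Proceedings of ANTS~XIV, Open Book Ser. \textbf{4} (2020); arXiv:2003.00604.
\bibitem[CC]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.
\bibitem[GJS]{GJS} S.~Garai, S.~Jha and S.~Shekhar, \emph{$p$-parity conjecture for Panchishkin Galois representations}, arXiv:2611.08316.
\bibitem[H]{H} K.~Hatada, \emph{Eigenvalues of Hecke operators on $\SL(2,\Z)$}, Math. Ann. \textbf{239} (1979), 75--96.
\bibitem[Ka]{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.
\bibitem[Ku]{Ku} N.~Kurokawa, \emph{Examples of eigenvalues of Hecke operators on Siegel cusp forms of degree two}, Invent. Math. \textbf{49} (1978), 149--165.
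\bibitem[LB]{LB} J.~Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax--Sen--Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010), 1105--1123; numbering as in arXiv:0901.0682.
\bibitem[LLZ]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Coleman maps and the $p$-adic regulator}, Algebra Number Theory \textbf{5} (2011), 1095--1131; arXiv:1006.5163.
\bibitem[LVZ]{LVZ} D.~Loeffler, O.~Venjakob and S.~L.~Zerbes, \emph{Local epsilon isomorphisms}, Kyoto J. Math. \textbf{55} (2015), 63--127; arXiv:1303.1785.
\bibitem[LZ]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{On the Bloch--Kato conjecture for $\mathrm{GSp}(4)$}, arXiv:2003.05960.
\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. \textbf{166} (2007), 579--612.
\bibitem[N]{N} J.~Nekov\'a\v r, \emph{Compatibility of arithmetic and algebraic local constants, II: the tame abelian potentially Barsotti--Tate case}, Proc. Lond. Math. Soc. \textbf{116} (2018), 378--427.
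\bibitem[P]{P} D.~Petersen, \emph{Cohomology of local systems on the moduli of principally polarized abelian surfaces}, Pacific J. Math. \textbf{275} (2015), 39--61.
\bibitem[PSS]{PSS} A.~Pitale, A.~Saha and R.~Schmidt, \emph{Transfer of Siegel cusp forms of degree~$2$}, Mem. Amer. Math. Soc. \textbf{232} (2014), no.~1090.
\bibitem[Sw]{Sw} N.~Sweeting, \emph{On the Bloch--Kato conjecture for some four-dimensional symplectic Galois representations}, arXiv:2503.19226.
\bibitem[T]{T} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.
\bibitem[U]{U} E.~Urban, \emph{Sur les repr\'esentations $p$-adiques associ\'ees aux repr\'esentations cuspidales de $\mathrm{GSp}_{4/\Q}$}, Ast\'erisque \textbf{302} (2005), 151--176.
\bibitem[W]{W} R.~Weissauer, \emph{Four dimensional Galois representations}, Ast\'erisque \textbf{302} (2005), 67--150.
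\end{thebibliography}

\end{document}
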